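# The dimension of the deformation cone of a combinatorial zonotope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curtis, O'Brien, Padrol and Poullot proved that the deformation cone of a polytope combinatorially equivalent to a 2-cubical zonotope with $m$ generators has dimension at most $m$. We determine the dimension exactly in terms of linear conditions coming from the 3-faces. In particular, it equals $m$ for every realization of every cubical zonotope of dimension at least four. In contrast, in every dimension at least four there are 2-cubical zonotopes whose realizations take all the values $1,\dots,m$, so a combinatorial zonotope can be indecomposable. We also remove the 2-cubical hypothesis from the upper bound, with a sharp result for all graphical zonotopes.

## 1. Introduction

For a polytope $P$, let $V(P)$ be the space of real edge weights $\lambda$ such that $\sum\lambda_e\vec e=0$ around every 2-face. The deformation cone $\mathbb{DC}(P)$, taken modulo translations, is the nonnegative part of $V(P)$. It contains the all-ones vector $\mathbf 1$, so
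$$\delta(P):=\dim\mathbb{DC}(P)=\dim V(P).$$
The polytope $P$ is Minkowski indecomposable if and only if $\delta(P)=1$.

Call $P$ a *pseudozonotope with $m=m(P)$ zones* if its poset of nonempty faces is dual to the covector poset of a simple oriented matroid on $m$ elements. This includes every *realization* of a zonotope with $m$ pairwise nonparallel generators, that is, every polytope combinatorially equivalent to it. Faces of pseudozonotopes are pseudozonotopes. A polytope is *2-cubical* if all its 2-faces are quadrilaterals.

### Previous results

- Castillo, Doolittle, Goeckner, Ross and Ying [5] proved that every combinatorial $d$-cube has a simplicial deformation cone of dimension $d$.
- Padrol and Poullot [9] showed that $\delta(Z)=m$ when $Z$ is itself a 2-cubical zonotope.
- Padrol, Pilaud and Poullot [8] showed that the graphical zonotope $Z_G$ has $\delta(Z_G)=c(G)$, the number of cliques of $G$ with at least two vertices.
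- The best general result is that of Curtis, O'Brien, Padrol and Poullot [7]: **$\delta(P)\le m$ for every 2-cubical pseudozonotope.** They give one example of strict inequality, with dimension 3, $m=4$ and $\delta=3$. Following Smilansky [12], they also show $\delta\ge3$ in dimension 3.
- Indecomposable 2-cubical polytopes were recently found by Folkerts in dimension 4 (see [10, §1.1]) and by Pineda-Villavicencio [10] in every dimension $d\ge4$, disproving a conjecture of Smilansky. These results do not address combinatorial zonotopes.

### New results

A *geodesic* is a shortest edge path. A *gallery* of a pseudozonotope is a geodesic between antipodal vertices; it has $m$ edges. A *flip* of a geodesic replaces one half of the boundary of a 2-face by the other half.

If $P$ is 2-cubical, flips also act on geodesics with real edge weights. When the subpath $x,y,z$ with weights $\alpha,\beta$ is replaced by $x,y',z$, the new weights are determined by
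$$\alpha(y-x)+\beta(z-y)=\alpha'(y'-x)+\beta'(z-y'),\tag{1}$$
and the other weights are kept. This map is linear, and the reverse flip is its inverse.

Call a weighted geodesic *admissible* if, after any sequence of flips, the weights on any subpath that is a gallery of a 3-face $F$ extend to an element of $V(F)$. These are linear conditions on the initial weights.

**Theorem 1 (exact dimension).** *Let $P$ be a 2-cubical pseudozonotope with $m$ zones, and let $\gamma$ be a gallery.*

*(a) Restriction to $\gamma$ is an isomorphism from $V(P)$ onto the space of admissible weightings of $\gamma$. Thus $\delta(P)$ is $m$ minus the rank of the conditions coming from the 3-faces.*

*(b) For every face $F$, we have $\delta(P)\le m-\bigl(m(F)-\delta(F)\bigr)$.*

*(c) We have $\delta(P)=m$ if and only if $\delta(F)=m(F)$ for every 3-face $F$.*

*(d) If every 3-face is a combinatorial cube, then $\delta(P)=m$. In particular, $\delta(P)=m$ for every realization of a cubical zonotope of dimension at least 4.*

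Part (d) turns the inequality of [7] into an identity for all realizations of generic zonotopes of dimension at least 4. It extends the dimension statement of [5] from cubes to this class. Without the hypothesis on 3-faces, the behaviour is very different.

**Theorem 2 (possible values).**

*(a) For every 3-dimensional 2-cubical zonotope with $m$ zones, the values of $\delta$ on its realizations are exactly $3,4,\dots,m$.*

*(b) For every $d\ge4$ and every even $m\ge\max(10,2d-2)$, there is a $d$-dimensional 2-cubical zonotope $Z$ with $m$ zones such that the values of $\delta$ on its realizations are exactly $1,2,\dots,m$. Each value occurs arbitrarily close to $Z$.*

So Smilansky's conjecture fails even for combinatorial zonotopes. Finally, we drop the 2-cubical hypothesis.

**Theorem 3 (arbitrary 2-faces).**

*(a) Every pseudozonotope $P$ with $m$ zones satisfies $\delta(P)\le m+\sum_F (m(F)-2)$, where $F$ runs over the 2-faces.*

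*(b) For every simple graph $G$, every realization $P$ of $Z_G$ satisfies $\delta(P)\le c(G)$.*

Part (a) contains the bound of [7], although it is not sharp in general. Part (b) is sharp for every graph, by [8].

## 2. Preliminaries

### Deformations

We use two standard descriptions of $V(P)$ for a full-dimensional $P\subset\mathbb R^d$; see [11, Appendix] and [10, §2].

**(D1)** $V(P)$ is the space of maps $\varphi:\operatorname{vert}P\to\mathbb R^d$ with $\varphi(x)-\varphi(y)=\lambda_{xy}(x-y)$ on each edge, modulo constant maps.

**(D2)** Fix an outer normal vector for each facet. Then $V(P)$ is the space of functions $h$ on these vectors that agree with a linear function on the normals at each vertex, modulo globally linear functions. The linear function at the vertex $x$ is $\langle\varphi(x),\cdot\rangle$.

We also use the following standard fact.

**Lemma 4.** *If the vertices of a full-dimensional polytope $Q$ are moved sufficiently little, and the vertices of each facet remain in a hyperplane, then the combinatorial type is unchanged.*

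*Proof.* Each facet hyperplane moves only slightly, so the other vertices stay strictly on one side of it. Taking intersections of facets embeds the old face lattice in the new one. The embedding preserves rank, since maximal chains have the same length. By the diamond property, the set of old flags is closed under adjacency of flags. The flag graph of a polytope is connected, so the embedding is onto. ∎

### Geodesics

Let $P$ be a pseudozonotope. We use basic facts from [3, Chapter 4]. Vertices are topes. The distance between vertices $u$ and $v$ is the size of their separation set $S(u,v)$. Each edge changes one sign, called its *zone*, and a path is a geodesic exactly when it repeats no zone.

Let $F$ be a face with covector $X$. Its zones form the zero set $z(X)$, and geodesics between vertices of $F$ stay in $F$. For any vertex $o$, the vertices $X\circ o$ and $X\circ(-o)$ are antipodal in $F$. Moreover,
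$$\text{any concatenation of geodesics }\ o\to X\circ o\to X\circ(-o)\to -o\ \text{ is a gallery.}\tag{2}$$

Fix vertices $u\ne v$. An edge at $u$ is *forward* if its zone lies in $S(u,v)$. A face $F\ni u$ of positive dimension is *forward* if all its edges at $u$ are forward.

If $F$ is forward, with covector $X$, then $u=X\circ(-v)$. Otherwise a geodesic from $u$ to $X\circ(-v)$ would start with an edge of $F$ that is not forward. Hence $z(X)\subseteq S(u,v)$, and the antipode $u^F$ of $u$ in $F$ lies on a geodesic from $u$ to $v$.

The vertex figures at $u$ of the forward faces form a polytopal complex $\Delta(u,v)$. Its vertices, edges and 2-cells correspond to forward edges, 2-faces and 3-faces.

**Lemma 5.** *The complex $\Delta(u,v)$ is contractible.*

*Proof.* If every edge at $u$ is forward, the complex is the whole vertex figure, which is convex. So assume that some edge at $u$ is not forward.

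Let $\Sigma$ be the boundary sphere of the facet dual to $u$ in the polar of $P$. The facets of $\Sigma$ correspond to the edges at $u$. Every linear extension of the tope poset based at $v$ is a recursive coatom ordering of the covector lattice [3, Proposition 4.3.2]. The neighbours of $u$ that precede it are those reached by forward edges. Hence $\Sigma$ has a shelling in which the forward facets come first.

The union of these facets is a nonempty proper initial part of a shelling, so it is a ball of dimension $\dim\Sigma$ [3, §4.7]. Its interior is $\Sigma\setminus D$, where $D$ is the union of the other facets. The cells not contained in $D$ correspond exactly to the forward faces. The complement of a subcomplex deformation retracts onto the order complex of the remaining cells. Here that order complex is the barycentric subdivision of $\Delta(u,v)$. ∎

The next lemma is classical; see Cordovil and Moreira [6].

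**Lemma 6.** *Any two geodesics from $u$ to $v$ are connected by flips.*

*Proof.* By induction on the length, geodesics with the same first edge are connected. Let $F$ be a forward 2-face with edges $e,e'$ at $u$. Follow either half of $\partial F$ to $u^F$, and then a fixed geodesic to $v$. This gives two geodesics that start with $e$ and $e'$ and differ by a flip. Since $\Delta(u,v)$ is connected, the lemma follows. ∎

## 3. Proof of Theorem 1

The main step is that the 3-faces account for every obstruction to transporting weights consistently. The underlying topology is related to the work of Björner [2] and of Billera, Kapranov and Sturmfels [1] on spaces of monotone paths. The role of 3-cubes is suggested by the multidimensional consistency of quadrilateral nets [4].

**Proposition 7.** *Let $P$ be a 2-cubical pseudozonotope and $(\gamma,w)$ an admissible weighted geodesic. Every sequence of flips that returns to $\gamma$ also returns the weights $w$.*

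*Proof.* We induct on the length of $\gamma$, the cases of length at most one being trivial. Let $\gamma$ run from $u$ to $v$. Let $\mathcal W$ be the set of weighted geodesics obtainable from $(\gamma,w)$ by flips. Its members and all their subpaths are admissible. We must show that $\mathcal W$ contains only one weighting of each geodesic.

For a forward edge $e$, consider the members of $\mathcal W$ that start with $e$. Let $S_e$ be the set of their equivalence classes under flips that avoid the first edge. Apply Lemma 6 and the induction hypothesis to the part after $e$. They show that each class contains exactly one weighting of each geodesic from $u$ to $v$ starting with $e$.

Let $F$ be a forward 2-face with edges $e,e'$ at $u$. Choose a geodesic that starts with $e$, follows $\partial F$ to $u^F$, and continues to $v$. Flipping it across $F$ defines a bijection
$$t_F:S_e\to S_{e'}.$$
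This bijection does not depend on the continuation. Indeed, two continuations are connected by flips, and those flips commute with the flip across $F$ because they involve different edges.

The bijections $t_F$ define a covering graph of the 1-skeleton of $\Delta(u,v)$, with vertex set $\bigsqcup_e S_e$. This graph is connected, because every flip either avoids the first edge or is one of the flips just described.

Now let $G$ be a forward 3-face. List its edges at $u$ cyclically as $e_1,\dots,e_r$, and let $F_i$ be its 2-face containing $e_i$ and $e_{i+1}$. Choose geodesics $\eta_i,\eta_i'$ from $u$ to $u^G$ that start with $e_i,e_{i+1}$ respectively and differ by the flip across $F_i$. By Lemma 6, $\eta_i'$ and $\eta_{i+1}$ are connected by flips inside $G$ that avoid the first edge.

Append a fixed geodesic from $u^G$ to $v$ to all these paths. Then $t_{F_r}\circ\dots\circ t_{F_1}$ is computed by a closed sequence of flips inside $G$. For any starting member of $\mathcal W$, admissibility says that the weights on $\eta_1$ extend to some $\mu\in V(G)$. By (1), the weights inside $G$ remain restrictions of $\mu$ throughout the sequence. Hence $t_{F_r}\circ\dots\circ t_{F_1}$ is the identity.

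The covering therefore extends over all 2-cells of $\Delta(u,v)$. By Lemma 5 the 2-skeleton is simply connected, so this connected covering has one sheet. Thus $|S_e|=1$ for every $e$, as required. ∎

*Proof of Theorem 1.* (a) Let $\gamma$ run from $o$ to $-o$, and let $\lambda\in V(P)$. By (1), flips carry restrictions of $\lambda$ to restrictions of $\lambda$, so $\lambda|_\gamma$ is admissible. By (2), every edge lies on a gallery from $o$ to $-o$. Lemma 6 then shows that $\lambda|_\gamma$ determines $\lambda$.

Conversely, let $w$ be an admissible weighting of $\gamma$. By Lemma 6 and Proposition 7, it induces a unique weighting on each gallery from $o$ to $-o$, compatibly with flips. Two such galleries through an edge $e$ are connected by flips that avoid $e$: apply Lemma 6 separately before and after $e$. So $e$ receives a well-defined weight $\lambda_e$. By (2), every 2-face supports a flip between two such galleries, and (1) is the equation of that face. Hence $\lambda\in V(P)$ and $\lambda|_\gamma=w$.

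(b) By (2), choose a gallery $\gamma$ of $P$ containing a gallery $\eta$ of $F$. Use (a) to regard $V(P)\subseteq\mathbb R^\gamma$ and $V(F)\subseteq\mathbb R^\eta$. Coordinate projection induces a surjection $\mathbb R^\gamma/V(P)\to\mathbb R^\eta/V(F)$. Therefore
$$m-\delta(P)\ \ge\ m(F)-\delta(F)\ \ge\ 0 .$$

(c) One direction is the last inequality. Conversely, suppose $\delta(F)=m(F)$ for every 3-face $F$. Then restriction from $V(F)$ to any gallery of $F$ is bijective. Every weighting of $\gamma$ is therefore admissible, and $\delta(P)=m$ by (a).

(d) A combinatorial 3-cube $F$ is simple, so (D2) gives $\delta(F)=6-3=m(F)$. Apply (c). ∎

## 4. Proof of Theorem 2(a)

Let $Z\subset\mathbb R^3$ be a 2-cubical zonotope with $m$ zones. Choose a vertex $o$ and a generic unit vector $p$ in its normal cone. Rotate a half great circle from $p$ to $-p$ through one full turn, and record the chambers of the normal fan that it crosses. This gives a closed sequence of flips
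$$\gamma_0,\gamma_1,\dots,\gamma_M=\gamma_0$$
of galleries from $o$ to $-o$. Each facet is crossed exactly once, so each pair of zones occurs in exactly two flips. Normal cones are convex, so the galleries containing a given vertex or edge form a nonempty cyclic interval.

Index the edges of each gallery by their zones. In a realization $P$, the $s$-th flip acts on weights by an $m\times m$ matrix $T_s$. This matrix fixes $\mathbf 1$ and is the identity outside the $2\times2$ block of the two zones involved. If $E_s$ is the $3\times m$ matrix of edge vectors of $\gamma_s$, then (1) says $E_sT_s=E_{s-1}$.

Put $T=T_M\cdots T_1$. A vector fixed by $T$ assigns a well-defined weight to each edge, by the interval property, and these weights satisfy all facet equations. Conversely, every element of $V(P)$ arises in this way. So
$$V(P)\cong\ker(T-I),\qquad T\mathbf 1=\mathbf 1,\qquad E_0T=E_0 .$$
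Since $E_0$ has rank 3, we get $3\le\delta(P)\le m$.

Now fix $3\le k\le m$, and let $E_0$ be the matrix belonging to $Z$ itself. Choose a matrix $N$ of rank $m-k$ with $N\mathbf 1=0$ and $E_0N=0$. This is possible because $\dim\ker E_0=m-3$.

For each pair $\{i,j\}$ of zones, assign the identity matrix to one of its two flips. To the other assign
$$I+a_{ij}\,e_i(e_j-e_i)^{\mathsf T}+a_{ji}\,e_j(e_i-e_j)^{\mathsf T}.$$
The derivative of $(a_{ij})_{i\ne j}\mapsto T_M\cdots T_1$ at $0$ is an isomorphism onto the space of matrices with zero row sums. By the inverse function theorem, for small $\varepsilon\neq0$ there are small $a_{ij}$ with $T_M\cdots T_1=I+\varepsilon N$.

Define $E_s=E_{s-1}T_s^{-1}$. Then $E_M=E_0$. Draw each $\gamma_s$ from the point $o$, using the columns of $E_s$ as edge vectors. The matrix $T_s$ fixes $\mathbf 1$ and changes only two coordinates. Hence consecutive paths differ only at the flipped vertex, and they bound a planar quadrilateral.

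By the interval property, each vertex of $Z$ receives a well-defined position, close to its original one. By Lemma 4 we obtain a realization $P$ of $Z$. Its flip matrices are the $T_s$, so $\delta(P)=\dim\ker N=k$. ∎

## 5. Proof of Theorem 2(b)

Write $m=2n$, so that $n\ge5$ and $4\le d\le n+1$. Fix integers $0\le a\le n$ and $0\le b\le n-1$. We construct realizations with $\delta=2n-a-b$ of a zonotope that does not depend on $a$ and $b$. This covers all the values $1,\dots,2n$, and Theorem 1 excludes larger ones.

### Step 1. A zonotope of dimension $n+1$

Use coordinates $(z,t)\in\mathbb R^n\times\mathbb R$. Let $\widetilde Z$ be the zonotope with support function
$$h_0(z,t)=\tfrac12\sum_{i=1}^n\bigl(|z_i+t|+|z_i-t|\bigr)=\sum_{i=1}^n\max(|z_i|,|t|).$$
It is affinely isomorphic to the graphical zonotope of $K_{2,n}$. Any three of its $2n$ generators $(e_i,\pm1)$ are linearly independent, so it is 2-cubical.

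Its scaled polar $Q_0=\{h_0\le n\}$ has vertices $(\pm ne_i,0)$ and $(\sigma,\pm1)$, where $\sigma\in\{\pm1\}^n$. The facets of $Q_0$ correspond to the chambers of the arrangement $z_i=\pm t$. In a chamber, let $J$ be the set of $i$ with $|z_i|>|t|$. According to whether $J=[n]$ or not, we obtain the following vertex sets of facets.

- **Type I.** For $\sigma\in\{\pm1\}^n$: the points $(\sigma,1)$, $(\sigma,-1)$ and all $(n\sigma_ie_i,0)$.
- **Type II.** For $J\subsetneq[n]$, $\tau\in\{\pm1\}^J$ and a sign $\theta$: the points $(n\tau_ie_i,0)$ with $i\in J$, and the points $(\sigma,\theta)$ with $\sigma|_J=\tau$.

### Step 2. The perturbation

Read indices modulo $n$, and put
$$A=\sum_{i=1}^a(e_i-e_{i+1})e_{i+1}^{\mathsf T}.$$
Every column of $A$ sums to zero. Its nonzero off-diagonal entries are $A_{i,i+1}=1$ for $1\le i\le a$.

The complement of the $n$-cycle is connected for $n\ge5$. So there is a forest $\Phi$ on $[n]$ with $b$ edges, none of the form $\{i,i+1\}$. Let $B$ be a skew-symmetric matrix with $B_{ij}=\pm1$ for $\{i,j\}\in\Phi$, and $B_{ij}=0$ otherwise.

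For small $\varepsilon$, define $x_\sigma,y_\sigma\in\mathbb R^n$ by
$$x_\sigma=\sigma+\varepsilon B\sigma,\qquad (y_\sigma)_i=\sigma_i\bigl(1+\varepsilon(Ay_\sigma)_i\bigr)\quad(i\in[n]).\tag{3}$$
The second system has a unique solution, and $y_\sigma=\sigma+O(\varepsilon)$. Move $(\sigma,1)$ to $(x_\sigma,1)$ and $(\sigma,-1)$ to $(y_\sigma,-1)$. Keep the other vertices, and call the convex hull $Q_\varepsilon$.

Since $B$ is skew-symmetric and $A$ has zero column sums, $\sigma\cdot x_\sigma=\sigma\cdot y_\sigma=n$. So each type I set stays in the hyperplane $\sigma\cdot z=n$.

The points $x_\sigma$ with $\sigma|_J=\tau$ lie in an affine space of dimension $n-|J|$. So do the corresponding $y_\sigma$, since they share $|J|$ independent equations from (3). Adding $|J|$ further points, each type II set stays in a hyperplane.

By Lemma 4, $Q_\varepsilon$ has the combinatorial type of $Q_0$. Therefore
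$$\widetilde P_\varepsilon=\{p:\langle p,q\rangle\le n\text{ for all }q\in Q_\varepsilon\}$$
is a realization of $\widetilde Z=\widetilde P_0$.

### Step 3. A lower bound

Choose $r\in\mathbb R^n$ constant on the components of $\Phi$, and $\beta\in\mathbb R^n$ with $\beta_1=\dots=\beta_a=0$. Such pairs form a space of dimension $2n-a-b$. Put $R=\sum_i r_i$, and define $h$ on the facet normals of $\widetilde P_\varepsilon$ by
$$h(\pm e_i,0)=r_i,\qquad h(x_\sigma,1)=R-\beta\cdot y_\sigma,\qquad h(y_\sigma,-1)=R+\beta\cdot y_\sigma+\varepsilon\, r\cdot Ay_\sigma .$$

We check (D2). For $i>a$, the coordinate $(y_\sigma)_i$ depends only on $\sigma_i$. Thus $\beta\cdot y_\sigma$ is an affine function of $\sigma$, and hence of $x_\sigma$. It follows that $h$ is linear on the set of all $(x_\sigma,1)$. By its definition it is also linear on the set of all $(y_\sigma,-1)$. In a type II set, the vectors $(\tau_ie_i,0)$ are independent modulo the span of the others. So $h$ is linear on each type II set.

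A type I set has just one linear dependence:
$$(x_\sigma,1)+(y_\sigma,-1)=\sum_i\sigma_i(x_\sigma+y_\sigma)_i\,(\sigma_ie_i,0).\tag{4}$$
The function $h$ respects it, because
$$\sum_i r_i\sigma_i(x_\sigma+y_\sigma)_i=2R+\varepsilon\, r\cdot Ay_\sigma+\varepsilon\sum_{i<j}B_{ij}(r_i-r_j)\sigma_i\sigma_j$$
and the last sum vanishes.

If $h$ is globally linear, then $h(e_i,0)=h(-e_i,0)$ forces $r=0$ and makes $h$ a multiple of $t$. Then $\beta\cdot y_\sigma$ is constant. The $y_\sigma$ affinely span $\mathbb R^n$, so $\beta=0$. Hence $\delta(\widetilde P_\varepsilon)\ge2n-a-b$.

### Step 4. Projection to dimension $d$

Let $\pi$ be the orthogonal projection onto a generic $d$-dimensional linear subspace $L$. Put $Z=\pi(\widetilde Z)$ and $P_\varepsilon=\pi(\widetilde P_\varepsilon)$. Any three projected generators are independent, so $Z$ is a 2-cubical zonotope with $2n$ zones.

By genericity, $L$ either misses a face of $Q_0$ or meets its relative interior transversally. Both conditions persist in $Q_\varepsilon$ for small $\varepsilon$. Now $P_\varepsilon$ is the scaled polar of $Q_\varepsilon\cap L$ in $L$, so it is a realization of $Z$. Its proper faces are the isomorphic images of those proper faces of $\widetilde P_\varepsilon$ whose dual faces meet $L$. We say that these faces *survive*.

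Restriction to surviving edges gives a linear map $V(\widetilde P_\varepsilon)\to V(P_\varepsilon)$. A gallery of $P_\varepsilon$ lifts to a path using each of the $2n$ zones once, which is a gallery of $\widetilde P_\varepsilon$. By Theorem 1(a) the map is injective. So
$$\delta(P_\varepsilon)\ge2n-a-b.\tag{5}$$

For $i\ne j$, the subspace $\{t=z_i=z_j=0\}$ meets $L$ nontrivially, because $d\ge4$. This subspace is the union of the cones spanned by $(\sigma_le_l,0)$, $l\ne i,j$, over all choices of signs. Each of them is the normal cone of a 3-face of $\widetilde P_\varepsilon$. So for each pair $i\ne j$ we can fix signs $(\sigma_l)_{l\ne i,j}$, independently of $\varepsilon$, such that the corresponding 3-face $F^{ij}_\varepsilon$ survives.

### Step 5. The matching upper bound

Suppose (5) is strict along a sequence of nonzero $\varepsilon\to0$. Identify the edge sets of all the $P_\varepsilon$. Passing to a subsequence, the spaces $V(P_\varepsilon)$ converge in a Grassmannian to a subspace $V_0\subseteq V(Z)$ with $\dim V_0>2n-a-b$.

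Take $\lambda\in V_0$, and $\lambda^\varepsilon\in V(P_\varepsilon)$ converging to it. The 2-faces of $Z$ are parallelograms, so flips preserve the weight of each zone. By Lemma 6 and (2), $\lambda$ is constant on zones. Write its value on the zone of $(e_i,\pm1)$ as $r_i\pm s_i$. We claim that
$$A_{ij}s_i+A_{ji}s_j+B_{ij}(r_i-r_j)=0\qquad(i\ne j).\tag{6}$$

The face $F_\varepsilon^{ij}$ is a combinatorial rhombic dodecahedron parallel to the coordinate space $(z_i,z_j,t)$. Let $\sigma$ run over the four extensions of the signs fixed in Step 4, and let a bar denote projection to the coordinates $i,j$. The twelve facet normals of this face are
$$(\pm e_i,0),\quad(\pm e_j,0),\quad(\bar x_\sigma,1),\quad(\bar y_\sigma,-1).$$

Since the face survives, $\lambda^\varepsilon$ restricts to an element of $V(F^{ij}_\varepsilon)$. Represent it by a function $h^\varepsilon$ as in (D2). After adding a linear function, we may assume
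$$h^\varepsilon(e_l,0)=h^\varepsilon(-e_l,0)=:r_l^\varepsilon\qquad(l=i,j).$$
The two type II vertices of the face with $J=[n]\setminus\{i,j\}$ give
$$h^\varepsilon(\bar x_\sigma,1)=c+\alpha^\varepsilon\cdot\bar x_\sigma,\qquad h^\varepsilon(\bar y_\sigma,-1)=c'+\beta^\varepsilon\cdot\bar y_\sigma ,$$
with $c,c'$ independent of $\sigma$.

The vectors $r^\varepsilon,\alpha^\varepsilon,\beta^\varepsilon\in\mathbb R^2$ are uniquely determined, and they depend continuously on the edge weights and on $\varepsilon$. At $\varepsilon=0$, the weights $\lambda$ are represented by
$$\tfrac12\sum_{l=i,j}\bigl((r_l+s_l)|z_l+t|+(r_l-s_l)|z_l-t|\bigr).$$
Evaluating this on the normals gives $r_l^\varepsilon\to r_l$ and $\beta_l^\varepsilon\to-s_l$.

At the four type I vertices, the projection of (4) gives
$$c+c'+\alpha^\varepsilon\cdot\bar x_\sigma+\beta^\varepsilon\cdot\bar y_\sigma=\sum_{l=i,j}r_l^\varepsilon\,\sigma_l(x_\sigma+y_\sigma)_l .$$
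Expand both sides in the basis $1,\sigma_i,\sigma_j,\sigma_i\sigma_j$ of functions on $\{\pm1\}^2$. The vector $\bar x_\sigma$ is affine in $\sigma$, and (3) gives
$$(y_\sigma)_l=\sigma_l+\varepsilon\sigma_l(A\sigma)_l+O(\varepsilon^2),$$
$$\sigma_l(x_\sigma+y_\sigma)_l=2+\varepsilon\sigma_l(B\sigma)_l+\varepsilon(A\sigma)_l+O(\varepsilon^2).$$
Comparing coefficients of $\sigma_i\sigma_j$, we obtain
$$\varepsilon\,(A_{ij}\beta_i^\varepsilon+A_{ji}\beta_j^\varepsilon)=\varepsilon B_{ij}(r_i^\varepsilon-r_j^\varepsilon)+O(\varepsilon^2).$$
Dividing by $\varepsilon$ and taking the limit proves (6).

For $i\le a$ and $j=i+1$, equation (6) says $s_i=0$. For $\{i,j\}\in\Phi$, it says $r_i=r_j$. These are $a+b$ independent conditions on $(r,s)\in\mathbb R^{2n}$. So $\dim V_0\le2n-a-b$, a contradiction.

Hence $\delta(P_\varepsilon)=2n-a-b$ for all sufficiently small $\varepsilon\ne0$. ∎

## 6. Proof of Theorem 3

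(a) Fix a gallery $\gamma$ from $o$ to $-o$. Let $F$ be a 2-face with covector $X$ and with $k=m(F)$ zones, so that $F$ is a $2k$-gon. A flip across $F$ of a gallery from $o$ to $-o$ always exchanges the two halves of $\partial F$ that run from $X\circ o$ to $X\circ(-o)$.

For either half, the elements of $V(F)$ vanishing on it form a subspace of dimension $k-2$. Choose a linear map $\rho_F:V(F)\to\mathbb R^{k-2}$ that is injective on both subspaces; a generic map will do.

Suppose $\lambda\in V(P)$ vanishes on $\gamma$ and satisfies $\rho_F(\lambda|_F)=0$ for all $F$. Then vanishing of $\lambda$ on a gallery is preserved by every flip. By Lemma 6 and (2), $\lambda=0$. We imposed $m+\sum_F(m(F)-2)$ linear conditions, which proves the bound.

(b) The vertices of $P$ correspond to the acyclic orientations of $G$. Two are adjacent exactly when they differ on one edge. We induct on the number of nodes of $G$, the case of one node being trivial.

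Fix a node $v$ with neighbourhood $N$. For $U\subseteq N$, let $\mathcal O_U$ be the set of acyclic orientations in which the out-neighbourhood of $v$ is $U$. The set $\mathcal O_\varnothing$ is the vertex set of a face $F$ combinatorially equivalent to $Z_{G-v}$. We need three facts.

1. *Each $\mathcal O_U$ is nonempty and induces a connected subgraph.* For an element, orient along a linear order that lists first the nodes outside $U\cup\{v\}$, then $v$, then $U$. A geodesic never reverses an edge on which its endpoints agree, which gives connectivity.

2. *If $U\neq\varnothing$, each element of $\mathcal O_U$ has a neighbour in some $\mathcal O_{U\setminus\{u\}}$ with $u\in U$.* Choose $u\in U$ not reachable by a directed path from any other node of $U$. Reversing $v\to u$ then creates no cycle.

3. *If $U$ contains two nonadjacent nodes $u,u'$, some element of $\mathcal O_U$ has two such neighbours.* In the order from fact 1, put $u,u'$ first within $U$. Each of $v\to u$ and $v\to u'$ can then be reversed.

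For each nonempty clique $U\subseteq N$, select one edge of $P$ joining $\mathcal O_U$ to some $\mathcal O_{U\setminus\{u\}}$. This selects $c(G)-c(G-v)$ edges. Suppose $\lambda\in V(P)$ vanishes on these edges and on $F$. Represent it by a map $\varphi$ as in (D1), with $\varphi=0$ on $F$.

If $\varphi$ vanishes at two neighbours of a vertex $x$, then $\varphi(x)$ is parallel to two different edges at $x$, so $\varphi(x)=0$. Using this standard rule, we show by induction on $|U|$ that $\varphi=0$ on $\mathcal O_U$.

Let $U\ne\varnothing$. Then $\varphi$ vanishes at some element of $\mathcal O_U$: use the selected edge if $U$ is a clique, and fact 3 otherwise. By fact 2, every element of $\mathcal O_U$ has a neighbour outside $\mathcal O_U$ at which $\varphi$ vanishes. So vanishing spreads along every edge inside $\mathcal O_U$, and by fact 1 it reaches all of $\mathcal O_U$.

Hence $\lambda=0$. Therefore
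$$\delta(P)\le\delta(F)+c(G)-c(G-v)\le c(G),$$
where the last step is the induction hypothesis for $G-v$. ∎
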